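\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb, amsthm, amsfonts}
\usepackage{hyperref}
\usepackage{a4wide}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[subsubsection]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
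\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frb}{\mathfrak{b}}
\newcommand{\frn}{\mathfrak{n}}
\newcommand{\frh}{\mathfrak{h}}
\newcommand{\frc}{\mathfrak{c}}
\newcommand{\tfrg}{\tilde{\mathfrak{g}}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bb}{\mathsf{B}}
\newcommand{\rr}{\mathsf{r}}
\newcommand{\Kos}{\mathrm{K}}
\newcommand{\Br}{\mathfrak{Br}}
\newcommand{\MF}{\mathrm{MF}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\FH}{\mathrm{FHilb}^{free}}
\newcommand{\HHH}{\mathrm{HHH}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\geo}{\mathrm{geo}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\ot}{\otimes}
\newcommand{\ti}{\times}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Spec}{Spec}
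\DeclareMathOperator{\adj}{adj}

\title{Soergel bimodules, matrix factorizations and a Koszul complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Oblomkov and Rozansky that their
geometric triply graded link homology is isomorphic to Khovanov--Rozansky
homology. The exterior algebra that produces the third grading on the geometric
side carries a Koszul differential, and with this differential the geometric
complex computes Hochschild cohomology. An estimate of torus weights on the flag
variety shows that for braid graphs the differential does not change the
homology. The proof needs no MOY relations and no Markov moves.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

This paper gives a new proof that the link homology $\HHH_{\geo}$, which
Oblomkov and Rozansky built from matrix factorizations \cite{OR16}, agrees with
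the homology $\HHH_{\alg}$ built from Soergel bimodules \cite{KR08},
\cite{Kh07}. This is the main theorem of \cite{OR20}. Below, $k$ is the
$a$-degree, $j$ is the $t$-degree, and $\bq$ shifts the polynomial grading.

\begin{theorem}\label{thm:main}
For every braid $\beta\in\Br_n$ and all $k,j$ there is a canonical isomorphism
of $q$-graded vector spaces
\begin{equation}\label{eq:iso}
\HHH^{k,j}_{\geo}(\beta)\cong \bq^{2k}\,\HHH^{k,j}_{\alg}(\beta).
\end{equation}
\end{theorem}

From \cite{OR16} and \cite{OR20} we take only the definitions. The outside
results we use are Kn\"orrer periodicity and the formalism of derived functors
for matrix factorizations. Both are stated in section~\ref{sec:prelim}.

\subsection{Link homology from bimodules}
Let $R=\CC[x_1,\dots,x_n]$ with $\deg x_i=\bq^2$. We regard $R$-bimodules as
modules over $R\ot R=\CC[\mathbf x,\mathbf y]$. Put $B_i=R\ot_{R^{s_i}}R$, where
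$s_i=(i,i+1)$. A \emph{braid graph} is a word $\gamma=(i_1,\dots,i_m)$ in the
letters $1,\dots,n-1$, and its bimodule is
$\Phi_S(\gamma)=B_{i_1}\ot_R\dots\ot_R B_{i_m}$. The Rouquier complex
$\Phi_R(\beta)$ of a braid word \cite{Ro04} is the tensor product of the
complexes
\begin{equation}\label{eq:rouquier}
\Phi_R(\sigma_i)=\bigl[\bq^2R\xrightarrow{\,x_i-y_{i+1}\,}\underline{B_i}\bigr],
\qquad
\Phi_R(\sigma_i^{-1})=\bq^{-2}\bigl[\underline{B_i}\xrightarrow{\ 1\ }R\bigr].
\end{equation}
Each arrow is labeled by the image of $1$, and the underlined terms have degree
zero. With $\HH^k(M)=\Ext^k_{R\ot R}(R,M)$ applied termwise, set
\[
\HHH^{k,j}_{\alg}(\beta)=H^j\bigl(\HH^k(\Phi_R(\beta))\bigr).
\]
Hochschild homology gives the same groups, since
$\HH_{n-k}\cong\bq^{2n}\HH^k$.

\subsection{Link homology from matrix factorizations}
Let $V=\CC^n$ and $G=\mathrm{GL}(V)$. Let $T\subset B\subset G$ be the diagonal
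and upper-triangular subgroups, with Lie algebras $\frh\subset\frb\subset\frg$,
and let $\frn=[\frb,\frb]$. A flag $F\in\Fl=G/B$ determines subalgebras
$\frn_F\subset\frb_F$, and $e$ denotes the standard flag. The Grothendieck
resolution is $\tfrg=\{(F,Y):Y\in\frb_F\}$. Consider
\[
\calX=\frg\ti\tfrg\ti\tfrg,\qquad W(X,z_1,z_2)=\Tr X(Y_2-Y_1),\qquad
z_r=(F_r,Y_r).
\]
The stable locus $\calX^{\st}\subset\calX\ti V$ is given by the conditions
$\CC\langle X,Y_r\rangle v=V$, $r=1,2$. The coordinates of $Y_r$, $X$ and $v$
have degrees $\bq^2$, $\bq^{-2}\bt^2$ and $1$. We write $\MF_n$ and
$\MF_n^{\st}$ for the categories of equivariant matrix factorizations of $W$ on
$\calX$ and $\calX^{\st}$. An object of $\MF_n$ and its pull-back to
$\calX^{\st}$ have the same name, and $\Hom_{\st}$ denotes morphisms in
$\MF_n^{\st}$.

The category $\MF_n$ has a convolution product with unit $\one$. It contains an
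object $\Phi^\flat(\gamma)$ for each braid graph and an object $\Phi(\beta)$ for
each braid; we recall them in section~\ref{sec:generators}. Let $\calB$ be the
equivariant bundle with fiber $V^*$. Then
\begin{equation}\label{eq:geo}
\HHH^{k,j}_{\geo}(\beta)=\Hom^j_{\st}\bigl(\one,\Phi(\beta)\ot\Lambda^k\calB\bigr).
\end{equation}
On both sides we omit the overall shift, depending on $n$ and the writhe, that
makes the homology a link invariant.

\subsection{The comparison}
We deduce theorem~\ref{thm:main} from a statement about graphs.

\begin{theorem}\label{thm:cat}
There is an exact functor $\bb$ from $\MF_n^{\st}$ to the bounded derived
category of graded $R$-bimodules with the following properties. Let
$\calC=\Phi^\flat(\gamma)$ and $\calC'=\Phi^\flat(\gamma')$ for braid graphs
$\gamma,\gamma'$.
\begin{enumerate}
\item $\bb(\calC)=\Phi_S(\gamma)$.
\item $\Hom^j_{\st}(\calC,\calC'\ot\Lambda^k\calB)=0$ for $j\ne0$.
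\item There is an isomorphism
\[
\Hom^0_{\st}(\calC,\calC'\ot\Lambda^k\calB)\cong
\bq^{2k}\Ext^k_{R\ot R}\bigl(\bb(\calC),\bb(\calC')\bigr),
\]
natural in $\calC$ and $\calC'$. For $k=0$ it is the map induced by $\bb$.
\end{enumerate}
\end{theorem}

The main idea is to view $\Lambda^\bullet\calB$ as the Koszul complex of the
equation $Xv=0$. At a stable critical point of $W$ this equation forces $v$ to
be cyclic for $Y_1$ alone. Where $v$ is cyclic and $Xv=0$, Kn\"orrer periodicity
identifies matrix factorizations with complexes of $R$-bimodules. This gives a
spectral sequence from
$\Hom^\bullet_{\st}(\calC,\calC'\ot\Lambda^\bullet\calB)$ to
$\Ext^\bullet_{R\ot R}(\bb(\calC),\bb(\calC'))$ for any two objects. Part (2),
which we call \emph{purity}, makes it collapse, and (3) follows.

Thus neither side of (3) has to be computed. It is enough to prove a vanishing
statement, and vanishing can be checked after a degeneration to line bundles on
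a tower of projective spaces.

\subsection{Previous work}
The only earlier proof of theorem~\ref{thm:main} that we know is that of
\cite{OR20}. It establishes the MOY relations on two and three strands among
matrix factorizations, proves two Markov-type relations for their traces, and
then compares the two theories by Wu's induction on closed graphs \cite{Wu08}.
These steps are not needed here, and neither are the properties of the induction
and duality functors that support them. The naturality in
theorem~\ref{thm:cat}(3), which the passage to braids requires, comes directly
from our construction.

Several things are retained from \cite{OR20}. Theorem~\ref{thm:cat} is a version
of the categorical theorem of that paper, $\bb$ is its functor in another
description, and the last step from graphs to braids is the same. There purity
is a consequence of the comparison, while here it is the input. The tower of
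projective bundles in section~\ref{sec:line-bundles} comes from the proof of
Markov invariance in \cite{OR16}; see also \cite{GNR16}.

The kernels that represent crossings go back to Bezrukavnikov and Riche
\cite{BR12}; Arkhipov and Kanstrup \cite{AK15} transferred them to matrix
factorizations. The idea that such kernels become Soergel bimodules on a Kostant
slice appears in the work of Dodd \cite{Do11}. Koszul differentials on
$\Lambda^\bullet\calB$, including those of the sections $X^mY^lv$, serve in
\cite{GNR16}, \cite{OR16}, \cite{OR22} as models for specializations of triply
graded homology. We use one of them for a different purpose. Our weight estimate
is modeled on the Newton polytope condition for $K$-theoretic stable envelopes
and motivic Chern classes, see \cite{FRW18}.

Ho and Li \cite{HL23} relate $\HHH_{\alg}$ to sheaves on the Hilbert scheme by
means of character sheaves. Their construction does not involve $\HHH_{\geo}$.

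\subsection{The structure of the paper}
Section~\ref{sec:prelim} contains the background and the remaining definitions.
In section~\ref{sec:functor} we construct $\bb$ and compute morphisms with
coefficients in the Koszul complex. Section~\ref{sec:purity} proves purity and
is independent of section~\ref{sec:functor}. Both theorems are proved in
section~\ref{sec:properties}.

\section{Preliminaries on matrix factorizations}
\label{sec:prelim}

\subsection{Equivariant matrix factorizations}
Let $Z$ be a smooth quasi-projective variety with an action of
$G\ti\CC_q^*\ti\CC_t^*$ in which $-1\in\CC^*_t$ acts trivially. A
\emph{potential} is a $G$-invariant function $w$ of degree $\bt^2$. A
\emph{matrix factorization} is an equivariant coherent sheaf with a
$G$-invariant endomorphism $D$ of degree $\bt$ such that $D^2=w$. Its parity is
the parity of the $t$-degree. The triangulated category $\MF(Z,w)$ is the
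homotopy category of such objects modulo totalizations of short exact sequences.

The shift $[1]=\bt^{-1}$ lowers $t$-degrees by one. We write
$\Hom^j(\calF,\calG)$ for the $q$-graded space of morphisms $\calF\to\calG[j]$.
If $w=0$ and $\CC^*_t$ acts trivially on $Z$, then $\MF(Z,0)$ is the bounded
derived category of $G\ti\CC_q^*$-equivariant coherent sheaves, and the
$t$-degree is the cohomological degree.

We use the following standard facts \cite{BFK14}, \cite{EP15}, \cite{Hi17}. All
functors, including restrictions to subvarieties and to points, are derived.
\begin{itemize}
\item Every object is isomorphic to a locally free one. For locally free objects
$\Hom^\bullet(\calF,\calG)=\bbH^\bullet(Z,\sHom(\calF,\calG))^G$. The $t$-degree
of a hypercohomology class is the sum of its $\CC_t^*$-weight and its \v Cech
degree.
\item Pull-back and push-forward are adjoint. They satisfy the projection
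formula, and base change for Tor-independent squares.
\item If $f\colon Z\to Z'$ is a proper map of smooth varieties, the right
adjoint of $f_*$ is $f^!=f^*(-)\ot\omega_{Z/Z'}[\dim Z-\dim Z']$.
\end{itemize}
Differentiating $D^2=w$ in a local frame shows that the derivatives of $w$ act
null-homotopically. Hence $\sHom(\calF,\calG)$ is locally contractible away from
the critical locus of $w$.

\subsection{Kn\"orrer periodicity}
Let $M$ be a variety as above with a potential $w$, and let $E\to M$ be an
equivariant vector bundle. Let $s$ be a potential on $E$ that is linear on the
fibers. Assume that $s$, viewed as a section of $E^*$, is transverse to the zero
section, and let $Z\subset M$ be its zero locus. Denote the natural maps by
$\pi\colon E|_Z\to Z$ and $\jmath\colon E|_Z\to E$.

\begin{theorem}[\cite{Is13}, \cite{Sh12}, \cite{Hi17}]\label{thm:knorrer}
Suppose that $w|_Z$ is flat, or that $w=0$ and $\CC_t^*$ acts trivially on $M$.
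Then $\jmath_*\pi^*\colon\MF(Z,w|_Z)\to\MF(E,w+s)$ is an equivalence. Its
inverse is its right adjoint $\pi_*\jmath^!$.
\end{theorem}

\subsection{Graphs and braids}
\label{sec:generators}
The convolution in $\MF_n$ is
$\calC\star\calC'=\pi_{13*}(\pi_{12}^*\calC\ot\pi_{23}^*\calC')$, where the maps
are the three projections $\frg\ti\tfrg^3\to\calX$. Let $\calK$ be an
equivariant coherent sheaf on $\tfrg\ti_\frg\tfrg$. Then $W$ annihilates
$\calO_\frg\boxtimes\calK$, so this sheaf with $D=0$ is an object
$\kappa(\calK)$ of $\MF_n$. The unit is $\one=\kappa(\calO_\Delta)$, where
$\Delta$ is the diagonal.

Let $p\colon\Fl\to\Fl_i$ be the $\PP^1$-bundle that forgets the $i$-dimensional
subspace. Let $\tfrg_i$ be the variety of partial flags in $\Fl_i$ together with
a matrix that preserves them, and put $\St_i=\tfrg\ti_{\tfrg_i}\tfrg$. This is a
divisor in the $\PP^1$-bundle
\[
Q_i=\Fl\ti_{\Fl_i}\tfrg=\{(F_1,F_2,Y):p(F_1)=p(F_2),\ Y\in\frb_{F_2}\},
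\]
namely the zero locus of the vector field that $Y$ induces on the fibers. So,
with $\omega_p$ the relative cotangent bundle at $F_1$, and up to a $q$-shift of
the first term, we have an exact sequence
\begin{equation}\label{eq:divisor}
0\to\omega_p\to\calO_{Q_i}\to\calO_{\St_i}\to0.
\end{equation}

Let $\mathbf x$ and $\mathbf y$ be the eigenvalues of $Y_1$ and $Y_2$, ordered
by $F_1$ and $F_2$. Locally on $Q_i$, choose a basis adapted to $F_2$ in the
two-dimensional step of $p(F_2)$. There $Y$ acts by a matrix
$\left(\begin{smallmatrix}y_i&c\\0&y_{i+1}\end{smallmatrix}\right)$. If $F_1$ is
given by the line $(1:g)$, the equation of $\St_i$ is $g\,(y_i+cg-y_{i+1})=0$,
and $x_i=y_i+cg$ on $\St_i$. Thus $\St_i$ is the union of $\Delta$ and a second
component $\Gamma_i=\{x_i=y_{i+1}\}$, and there are exact sequences
\begin{equation}\label{eq:ses}
0\to\bq^2\calO_\Delta\xrightarrow{x_i-y_{i+1}}\calO_{\St_i}\to\calO_{\Gamma_i}\to0,
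\qquad
0\to\calO_{\Gamma_i}(-\Delta)\to\calO_{\St_i}\xrightarrow{\,1\,}\calO_\Delta\to0.
\end{equation}
The generators are
\[
\calC_\bullet^{(i)}=\kappa(\calO_{\St_i}),\qquad
\calC_+^{(i)}=\kappa(\calO_{\Gamma_i}),\qquad
\calC_-^{(i)}=\bq^{-2}\kappa(\calO_{\Gamma_i}(-\Delta)).
\]
The object $\Phi^\flat(\gamma)$ is
$\calC_\bullet^{(i_1)}\star\dots\star\calC_\bullet^{(i_m)}$, and $\Phi(\beta)$
is the convolution of the $\calC^{(i)}_\pm$ along a word for $\beta$.

For a sheaf $\calK$ on $\St_i$ the projection formula gives
\begin{equation}\label{eq:conv}
\kappa(\calK)\star\calC=a_*(\calK\ot b^*\calC),
\end{equation}
where $a,b\colon\frg\ti\St_i\ti\tfrg\to\calX$ are induced by the two projections
$\St_i\to\tfrg$. This operation changes only the flag $F_1$. In particular it
commutes with pull-back and restriction in the variables $X,z_2,v$, and with
open restrictions that do not involve $F_1$.

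\subsection{Conventions}
\label{sec:conventions}
In \cite{OR16} and \cite{OR20} the same objects are written in coordinates. Flag
varieties are presented there as quotients by $B$, and cohomology along them is
computed by Chevalley--Eilenberg complexes. We work on the quotients, as does
\cite[\S1.2]{OR20}.

The generators are given there in the reduced model $\overline\calX$ that we
recall in section~\ref{sec:reduction}. For $n=2$ the reduced potential is a
product $x_{12}\,g_{21}\,\tilde y/\det g$ \cite[\S3.5]{OR20}, in which $g_{21}$,
$\tilde y$ and $g_{21}\tilde y$ are the equations of $\Delta$, $\Gamma_1$ and
$\St_1$ in $Q_1$. The generators are the rank one Koszul factorizations that
split off these factors, with an extra twist for the negative crossing. The
Koszul factorization that splits off a factor $f$ is isomorphic to the structure
sheaf of $\{f=0\}$, which gives the description above. For $n>2$ the induction
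functors of those papers add the equations saying that $z_1$ and $z_2$ agree
outside a $2\ti2$ block.

We have fixed the equivariant structures so that $\one$ is the unit and the
crossings are cones of maps between $\one$ and $\calC_\bullet^{(i)}$, as in
\cite[\S6.2]{OR20}. One may exchange the names of the two crossings on both
sides without affecting anything below. The object $\one$ is self-dual up to a
shift because $\omega_{\tfrg}$ is trivial, so we do not dualize it in
\eqref{eq:geo}. Finally, \cite[\S1.2]{OR20} writes the coefficient bundle as
$\Lambda^\bullet V_n$. We follow \cite{OR16} and \cite[\S\S5.2, 6.2]{OR20},
where it is $\Lambda^\bullet\calB$.

\section{Construction of the functor}
\label{sec:functor}

In this section we define $\bb$ by restriction to the locus $Xv=0$ and show that
it computes morphisms with coefficients in the Koszul complex of this locus.

\subsection{The cyclic locus}
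\label{sec:cyclic}
Let $\frc=\frh/S_n$ be the space of monic polynomials of degree $n$, and let
$\chi_Y\in\frc$ be the characteristic polynomial of $Y$. Call $(Y,v)$
\emph{cyclic} if $\CC[Y]v=V$. In this case $V=\CC[\zeta]/(\chi_Y)$, so the
cyclic pairs form a trivial principal $G$-bundle over $\frc$. Moreover,
$Y$-invariant partial flags correspond to ordered factorizations of $\chi_Y$
into monic polynomials. Both statements hold over any base ring. Hence, over the
cyclic pairs, $\tfrg$, $\tfrg_i$ and $\St_i$ are the base changes of the
$\frc$-schemes
\begin{equation}\label{eq:cyclic}
\frh=\Spec R,\qquad \frh/s_i,\qquad \frh\ti_{\frh/s_i}\frh=\Spec B_i.
\end{equation}

Let $M\subset\tfrg\ti\tfrg\ti V$ be the open set where $(Y_1,v)$ and $(Y_2,v)$
are cyclic. Put
\[
\calU=\frg\ti M\subset\calX^{\st},\qquad \calU_0=\{Xv=0\}\subset\calU.
\]
Then $\calU_0$ is the vector bundle over $M$ with fiber $\Hom(V/\CC v,V)$. The
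potential $W$ is linear on its fibers. It corresponds to the section
$s=(Y_2-Y_1)\bmod v$ of the dual bundle $\Hom(V,V/\CC v)$. Let $Z\subset M$ be
the zero scheme of $s$.

\begin{lemma}\label{lem:Z}
The map $(\mathbf x,\mathbf y)\colon Z\to\frh\ti\frh$ is a principal $G$-bundle,
and $s$ is transverse to the zero section.
\end{lemma}

\begin{proof}
The equation $s=0$ says that $Y_2=Y_1+v\phi$ for a unique covector $\phi\in
V^*$. If $(Y_1,v)$ is cyclic, then so is $(Y_1+v\phi,v)$ for every $\phi$. We
now use the pole placement computation of linear control theory:
\[
\chi_{Y_1+v\phi}(\zeta)=\chi_{Y_1}(\zeta)-\phi\bigl(\adj(\zeta-Y_1)v\bigr).
\]
The coefficient of $\zeta^{n-1-r}$ in $\adj(\zeta-Y_1)v$ is $Y_1^rv$ plus a
combination of $v,\dots,Y_1^{r-1}v$. These $n$ coefficients form a basis of $V$.
Therefore $\phi\mapsto\chi_{Y_2}$ is an affine isomorphism $V^*\to\frc$, and the
triples $(Y_1,Y_2,v)$ form a principal $G$-bundle over $\frc\ti\frc$. By
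\eqref{eq:cyclic}, adding the two flags is the base change to $\frh\ti\frh$.

In particular $Z$ is smooth of dimension $n^2+2n$. Since $\dim M=2n^2+n$, its
codimension is $n^2-n$, the rank of the bundle. So $s$ is transverse.
\end{proof}

\subsection{The main definition}
By theorem~\ref{thm:knorrer} and lemma~\ref{lem:Z}, the category
$\MF(\calU_0,W)$ is equivalent to $\MF(Z,0)$, which is the bounded derived
category $\mathrm D^b(R\ot R)$ of finitely generated graded bimodules. We define
$\bb$ as restriction followed by this equivalence:
\[
\bb\colon\MF_n^{\st}\longrightarrow\MF(\calU_0,W)\simeq\mathrm D^b(R\ot R).
\]

\begin{proposition}\label{prop:generators}
We have $\bb(\one)=R$, and
$\bb(\calC_\bullet^{(i)}\star\calC)\cong B_i\ot_R\bb(\calC)$ naturally in
$\calC\in\MF_n$. The morphisms
$\bq^2\calC\to\calC_\bullet^{(i)}\star\calC\to\calC$ that come from
\eqref{eq:ses} go to the morphisms that come from \eqref{eq:rouquier}.
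\end{proposition}

\begin{proof}
The restriction of $\one$ to $\calU_0$ is the structure sheaf of the part of
this vector bundle that lies over $\{z_1=z_2\}\subset Z$. This subvariety of $Z$
is the preimage of the diagonal of $\frh\ti\frh$, so $\bb(\one)=R$.

Let $\calU_0'$ be obtained from $\calU_0$ by forgetting $F_1$. By
\eqref{eq:cyclic} we have $\calU_0=\Spec R\ti_\frc\calU_0'$, and the
correspondence in \eqref{eq:conv} restricts to $\Spec B_i\ti_\frc\calU_0'$. So
on $\calU_0$ the convolution with $\calC_\bullet^{(i)}$ is the exact functor
$B_i\ot_R-$. The labeled maps in \eqref{eq:ses} become the maps with the same
labels in \eqref{eq:rouquier}. The maps $\pi$ and $\jmath$ in the Kn\"orrer
functor are base changes along $\frh\to\frc$ of maps that do not involve $F_1$.
Hence $\jmath_*\pi^*$ commutes with $B_i\ot_R-$ and with the two natural
transformations.
\end{proof}

\subsection{The Koszul complex}
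Let $\Kos$ be the Koszul complex of $Xv$ on $\calX^{\st}$. Its differential is
the contraction with $Xv$. Since $Xv$ has degree $\bq^{-2}\bt^2$ and the
differential must have degree $\bt$,
\begin{equation}\label{eq:koszul}
\Kos=\bigoplus_{k=0}^n\bq^{-2k}\Lambda^k\calB\,[-k]\in\MF(\calX^{\st},0).
\end{equation}

\begin{proposition}\label{prop:koszul}
For all $\calC,\calC'\in\MF_n^{\st}$ there is a natural isomorphism
\[
\Hom^\bullet_{\st}(\calC,\calC'\ot\Kos)\cong
\Ext^\bullet_{R\ot R}\bigl(\bb(\calC),\bb(\calC')\bigr).
\]
Its composition with the map induced by $\calO=\Lambda^0\calB\subset\Kos$ is the
action of $\bb$ on morphisms.
\end{proposition}

\begin{proof}
The complex $\sHom(\calC,\calC')\ot\Kos$ is locally contractible outside the
closed set where $dW=0$ and $Xv=0$. We claim that this set lies in $\calU$.
Differentiating $W$ in $X$ gives $Y_1=Y_2$. Differentiating along the action of
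$G$ on $z_2$ alone gives $[X,Y_2]=0$. Together with $Xv=0$ and stability, this
yields
\[
V=\CC\langle X,Y_r\rangle v=\CC[Y_r]\,\CC[X]\,v=\CC[Y_r]\,v,
\]
as claimed. So restriction to $\calU$ does not change the hypercohomology.

On $\calU$ the complex $\Kos$ resolves the structure sheaf of the subbundle
$\iota\colon\calU_0\to\calU$. Hence $\calC'\ot\Kos\cong\iota_*\iota^*\calC'$
there, and $\calC'\to\calC'\ot\Kos$ is the unit of adjunction. The left side is
therefore $\Hom^\bullet(\iota^*\calC,\iota^*\calC')$, which equals the right
side by the definition of $\bb$.
\end{proof}

\section{Purity for braid graphs}
\label{sec:purity}

In this section we prove the following statement. It concerns only the
$t$-grading, so we suppress all $q$-shifts.

\begin{proposition}\label{prop:purity}
For all braid graphs $\gamma,\gamma'$, all $k$ and all $j\ne0$ we have
\[
\Hom^j_{\st}\bigl(\Phi^\flat(\gamma),\Phi^\flat(\gamma')\ot\Lambda^k\calB\bigr)=0.
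\]
\end{proposition}

We first rewrite morphisms from $\one$ as the cohomology of a complex that is
pulled back from $\frn\ti\frb$. Then we bound the torus weights in its fiber at
the origin, and compute the cohomology of line bundles with these weights.

\subsection{Kn\"orrer reduction}
\label{sec:reduction}
The free flag Hilbert scheme of \cite{OR16} is
\[
\FH_n=\{(X,Y,v)\in\frn\ti\frb\ti V:\ \CC\langle X,Y\rangle v=V\}/B.
\]
A $B$-equivariant complex on $\frn\ti\frb$ gives a complex on $\FH_n$, which we
denote by the same letter.

For $\calC\in\MF_n$, restrict $\calC$ to the copy of $\tfrg$ given by $X=0$,
$z_2=(e,0)$. The potential vanishes there. Let $\rr(\calC)$ be the push-forward
of this restriction along $\tfrg\to\Fl$. It is a $B$-equivariant complex on
$\Fl$. Put $N=\dim\Fl$.

\begin{lemma}\label{lem:reduction}
For $\calC\in\MF_n$ there is a $B$-equivariant locally free factorization
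$\bbS(\calC)$ of the zero potential on $\frn\ti\frb$ such that
\begin{gather}
\Hom^\bullet_{\st}(\one,\calC\ot\Lambda^k\calB)\cong
\bbH^\bullet\bigl(\FH_n,\bbS(\calC)\ot\Lambda^k\calB\bigr),\label{eq:closure}\\
\bbS(\calC)|_0\cong\rr(\calC)|_e\ot\det(\frg/\frb)[-N].\label{eq:fiber}
\end{gather}
\end{lemma}

\begin{proof}
View $\calX$ as a vector bundle with fiber coordinate $Y_1\in\frb_{F_1}$. The
linear form $\Tr XY_1$ vanishes on $\frb_{F_1}$ exactly when $X\in\frn_{F_1}$.
So theorem~\ref{thm:knorrer} applies to the maps
\[
\overline\calX=\{(X,F_1,z_2):X\in\frn_{F_1}\}
\xleftarrow{\ \pi\ }\{(X,z_1,z_2):X\in\frn_{F_1}\}\xrightarrow{\ \jmath\ }\calX
\]
and the potential $\Tr XY_2$ on $\overline\calX$. (For $n=1$ use the classical
periodicity for the quadratic form $X(Y_2-Y_1)$.) It gives
$\calC\cong\jmath_*\pi^*\overline\calC$ with
$\overline\calC\cong\pi_*\jmath^!\calC$, and we take $\overline\calC$ locally
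free. The normal bundle of $\jmath$ is $\bt^{-2}(\frg/\frn_{F_1})$, of rank
$r=n^2-N$. Its determinant is $\det(\frg/\frb_{F_1})[2r]$, so
\begin{equation}\label{eq:Cbar}
\overline\calC\cong\pi_*\jmath^*\calC\ot\det(\frg/\frb_{F_1})[r].
\end{equation}

Let $\delta\colon\frg\ti\tfrg\to\calX$ be the diagonal, so that
$\one=\delta_*\calO$. Since $\omega_{\tfrg}$ is equivariantly trivial,
$\delta^!=\delta^*[-n^2]$. The embeddings $\delta$ and $\jmath$ are transverse
and meet in $\calY=G\ti_B(\frn\ti\frb)$, which $\pi$ identifies with
$\{F_1=F_2\}\subset\overline\calX$. By base change, $\delta^!\calC$ is the
push-forward of $\overline\calC|_{\calY}[-n^2]$.

Define $\bbS(\calC)=\overline\calC|_{\frn\ti\frb}[-n^2]$. The adjunction between
$\delta_*$ and $\delta^!$ on the stable locus gives \eqref{eq:closure}. By base
change again, the fiber of $\pi_*\jmath^*\calC$ at the point $X=Y_2=0$,
$F_1=F_2=e$ is $\rr(\calC)|_e$. So \eqref{eq:fiber} follows from
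\eqref{eq:Cbar}.
\end{proof}

For $\calC=\Phi(\beta)$, the right side of \eqref{eq:closure} is the form in
which the link homology was first defined in \cite{OR16}.

\subsection{Torus weights}
Fix a cocharacter $\nu\in\ZZ^n$ of $T$ with distinct entries, and grade all
$T$-modules by their $\nu$-weights. Say that a complex $E$ of $T$-modules has
\emph{type $(m,d)$} if all weights of $H^\bullet(E)$ are at least $m$, and the
weight $m$ does not occur outside $H^{-d}(E)$. This property is preserved under
extensions.

Let $u$ be a $T$-fixed point of $\Fl$ or $\Fl_i$. The weights of the cotangent
space at $u$ are non-zero. Let $m(u)$ be the sum of the negative ones and $d(u)$
their number.

\begin{lemma}\label{lem:type}
For every braid graph $\gamma$ the complex $\rr(\Phi^\flat(\gamma))$ is bounded
and coherent, and its fiber at each $u\in\Fl^T$ has type $(m(u),d(u))$.
\end{lemma}

\begin{proof}
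We use induction on the length of $\gamma$. The complex $\rr(\one)$ is the
skyscraper sheaf at $e$. Its fiber at $e$ is $\bigoplus_l\Lambda^l(T_e^*\Fl)[l]$,
which has the required type, and its other fibers vanish.

Suppose the claim holds for $\calG=\rr(\calC)$, and let
$\calG'=\rr(\calC_\bullet^{(i)}\star\calC)$. Substitute the resolution
\eqref{eq:divisor} into \eqref{eq:conv}. Flat base change for
$Q_i=\Fl\ti_{\Fl_i}\tfrg$ gives an exact triangle
\begin{equation}\label{eq:triangle}
p^*p_*\calG\to\calG'\to\omega_p\ot p^*p_*\calG\,[1].
\end{equation}
Let $C\cong\PP^1$ be the fiber of $p$ over a fixed point $\bar u$, and put
$(m,d)=(m(\bar u),d(\bar u))$. The curve $C$ has two fixed points $u_\pm$, where
$\omega_p$ has weights $\pm\alpha$ with $\alpha>0$. Thus
\[
(m(u_+),d(u_+))=(m,d),\qquad (m(u_-),d(u_-))=(m-\alpha,d+1).
\]

We claim that $E=R\Gamma(C,\calG|_C)$ has type $(m,d)$. Let $\zeta$ be a
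coordinate on $C$ with a zero at $u_+$ and a pole at $u_-$; it has weight
$\alpha$. Consider the triangle
\[
R\Gamma_{u_-}(\calG|_C)\to E\to R\Gamma(C\setminus u_-,\calG|_C).
\]
Use minimal graded free resolutions over $\CC[\zeta^{-1}]$ and over
$\CC[\zeta]$. They represent the outer terms by complexes whose underlying
spaces are
\[
\bigl(\CC[\zeta^{\pm1}]/\CC[\zeta^{-1}]\bigr)\ot H^\bullet(\calG|_{u_-})[-1]
\qquad\text{and}\qquad \CC[\zeta]\ot H^\bullet(\calG|_{u_+}).
\]
The first factors have lowest weights $\alpha$ and $0$. By the induction
hypothesis both complexes have type $(m,d)$, which proves the claim.

By \eqref{eq:triangle}, the fiber $\calG'|_{u_\pm}$ is an extension of two
complexes of types $(m,d)$ and $(m\pm\alpha,d+1)$. Hence it has type $(m,d)$ at
$u_+$ and type $(m-\alpha,d+1)$ at $u_-$.
\end{proof}

Let $\epsilon_1,\dots,\epsilon_n$ be the characters of $T$ on $V$. The
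characters on $\frg/\frb$ are $\epsilon_l-\epsilon_i$ with $i<l$. Consider the
polytope
\[
P_n=\sum_{i<l}[0,1]\cdot(\epsilon_l-\epsilon_i).
\]
For $I\subset\{1,\dots,n\}$ put
\[
\epsilon_I=\sum_{i\in I}\epsilon_i,\qquad
\lambda_I=\sum_{i\in I}\ \sum_{l>i}(\epsilon_l-\epsilon_i),\qquad
d_I=\sum_{i\in I}(n-i).
\]

\begin{corollary}\label{cor:weights}
Let $\lambda$ be a character of $T$ that occurs in
$H^j(\bbS(\Phi^\flat(\gamma))|_0)$. Then $\lambda\in P_n$. If
$\lambda=\lambda_I$, then $j=d_I$.
\end{corollary}

\begin{proof}
Apply lemma~\ref{lem:type} at $u=e$ and twist as in \eqref{eq:fiber}. For each
$\nu$ with distinct entries we get
\[
\langle\nu,\lambda\rangle\ \ge\ \sum_{i<l}\min(0,\nu_l-\nu_i)=\min_{P_n}\nu,
\]
with equality only if $j=\#\{i<l:\nu_i>\nu_l\}$. The rays through such $\nu$ are
dense, so the inequalities imply $\lambda\in P_n$.

Given $I$, take $\nu_i=n+1-i$ for $i\in I$ and $\nu_i=-(n+1-i)$ for $i\notin I$.
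For $i<l$ we then have $\nu_i>\nu_l$ exactly when $i\in I$. So equality holds
for $\lambda=\lambda_I$, and the number of such pairs is $d_I$.
\end{proof}

\subsection{Line bundles}
\label{sec:line-bundles}
Let $L^\lambda$ be the line bundle on $\FH_n$ associated with a character
$\lambda$ of $B$, and put $L_i=L^{\epsilon_i}$. The bundle $\Lambda^k\calB$ has
a filtration with quotients $L^{-\epsilon_I}$, $|I|=k$.

\begin{lemma}\label{lem:tower}
The space $\FH_n$ is a smooth variety, projective over $\frh$. Let
$\lambda\in P_n$ be a character. Then
$\bbH^\bullet(\FH_n,L^{\lambda-\epsilon_I})$ vanishes if $\lambda\ne\lambda_I$,
and lies in $t$-degree $-d_I$ if $\lambda=\lambda_I$.
\end{lemma}

\begin{proof}
For $n=1$ we have $\FH_1=\CC$, and $v$ trivializes $L_1$. Let $n\ge2$ and write
\[
X=\begin{pmatrix}0&\xi\\0&X'\end{pmatrix},\qquad
Y=\begin{pmatrix}y_1&\eta\\0&Y'\end{pmatrix},\qquad
v=\begin{pmatrix}v_1\\v'\end{pmatrix}.
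\]
A quotient of a stable triple is stable, so $(y_1;X',Y',v')$ defines a map
$\rho\colon\FH_n\to\CC\ti\FH_{n-1}$. Let $\calB'$ be the bundle $\calB$ of
$\FH_{n-1}$.

The element $\left(\begin{smallmatrix}1&\phi\\0&1\end{smallmatrix}\right)$ of
$B$ translates $(\xi,\eta,v_1)$ by the image of $\phi$ under
\[
\calB'\to\bt^{-2}\calB'\oplus\calB'\oplus\calO,\qquad
\phi\mapsto\bigl(\phi X',\ \phi(Y'-y_1),\ \phi v'\bigr).
\]
This map is injective on each fiber: if $\phi$ goes to zero, then $\ker\phi$ is
an invariant subspace containing $v'$. So its cokernel $\calE$ is a vector
bundle of rank $n$, and $\det\calE=\bt^{-2(n-1)}\det\calB'$.

A triple with stable quotient is unstable exactly when $v$ lies in an invariant
complement to the first coordinate line. This means that $(\xi,\eta,v_1)$
vanishes in $\calE$. Dividing by the first diagonal entry of $B$, we see that
$\rho$ is the bundle of lines in $\calE$, with $\calO(1)=L_1$. This proves the
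first claim. It also gives
\[
\rho_*\calO=\calO,\qquad \rho_*L_1^{-l}=0\quad(0<l<n),\qquad
\rho_*L_1^{-n}=\det\calE\,[1-n]=(L_2\cdots L_n)^{-1}[n-1].
\]

Since $\lambda\in P_n$, its first coordinate $\lambda_1$ lies in $[1-n,0]$. So
$\rho_*L^{\lambda-\epsilon_I}$ vanishes except in two cases. To describe them,
put $I'=I\setminus\{1\}$ and form $P_{n-1}$ with the indices $2,\dots,n$.
\begin{itemize}
\item If $1\notin I$ and $\lambda_1=0$, then $\lambda'=\lambda$ lies in
$P_{n-1}$, and the push-forward is $L^{\lambda'-\epsilon_{I'}}$.
\item If $1\in I$ and $\lambda_1=1-n$, then
$\lambda'=\lambda-\sum_{l>1}(\epsilon_l-\epsilon_1)$ lies in $P_{n-1}$, and the
push-forward is $L^{\lambda'-\epsilon_{I'}}[n-1]$.
\end{itemize}
The lemma follows by induction on $n$.
\end{proof}

\subsection{Proof of purity}
\begin{proof}[Proof of Proposition~\ref{prop:purity}]
First let $\gamma$ be empty, and put $\bbS=\bbS(\Phi^\flat(\gamma'))$. For
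$c\in\CC$ let $\bbS_c$ be the pull-back of $\bbS$ under the map
$(X,Y)\mapsto(cX,cY)$ of $\frn\ti\frb$. Set
\[
H^j_c=\bbH^j(\FH_n,\bbS_c\ot\Lambda^k\calB).
\]
By \eqref{eq:closure} we must show that $H^j_1=0$ for $j\neq0$. For $c\ne0$ the
rescaling is an automorphism of $\FH_n$ that preserves $\calB$ and both
gradings, so $H_c^j\cong H_1^j$.

The complex $\bbS_0$ is associated with the finite complex of $B$-modules
$\bbS|_0$. Hence $\bbS_0\ot\Lambda^k\calB$ is an iterated extension of objects
$L^{\lambda-\epsilon_I}[-l]$, where $|I|=k$ and $\lambda$ occurs in
$H^l(\bbS|_0)$. By corollary~\ref{cor:weights} and lemma~\ref{lem:tower}, such
an object has cohomology only if $\lambda=\lambda_I$. In that case $l=d_I$, and
the cohomology has $t$-degree $l-d_I=0$. Thus $H^j_0=0$ for $j\ne0$.

We conclude by semicontinuity. The $\bbS_c$ form a locally free family on
$\CC\ti\FH_n$. Let $H^\bullet$ be its hypercohomology with coefficients in
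$\Lambda^k\calB$. Since $\FH_n$ is projective over $\frh$, this is a finitely
generated bigraded $R[c]$-module, with $c$ of degree zero. Fix a $q$-degree and
consider only components of that degree. Each $H^j$ is then finitely generated
over $\CC[c]$, and for $c_0\in\CC$ we have an exact sequence
\[
0\to H^j/(c-c_0)H^j\to H^j_{c_0}\to\ker\bigl(c-c_0\colon H^{j+1}\to H^{j+1}\bigr)\to0.
\]
Let $j\ne0$. Taking $c_0=0$ shows that $H^j$ is a torsion module. Then both
outer terms vanish for general $c_0$, so $H^j_1\cong H^j_{c_0}=0$.

Now let $\gamma$ be arbitrary. The map $\tilde p\colon\tfrg\to\tfrg_i$ is a
proper map of smooth varieties of dimension $n^2$ with equivariantly trivial
canonical bundles. So $\tilde p^!=\tilde p^*$. The fiber product $\St_i$ has the
expected dimension $n^2$, so its defining square is Tor-independent. Thus
\eqref{eq:conv} gives $\calC^{(i)}_\bullet\star-=\tilde p^*\tilde p_*$, with
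$\tilde p$ acting on $z_1$. This functor is its own right adjoint. Neither the
stability condition nor $\calB$ involves $F_1$, and therefore
\[
\Hom^j_{\st}(\calC_\bullet^{(i)}\star\calC,\ \calC'\ot\Lambda^k\calB)\cong
\Hom^j_{\st}\bigl(\calC,\ (\calC_\bullet^{(i)}\star\calC')\ot\Lambda^k\calB\bigr).
\]
Moving the letters of $\gamma$ across one at a time reduces the statement to the
case already treated.
\end{proof}

\begin{remark}
For $n=2$ we have $\FH_2=\frh\ti\PP^1$ and $\calB\cong\calO\oplus\calO(-1)$.
Both $\bbS(\one)$ and $\bbS(\calC_\bullet^{(1)})$ degenerate to an extension of
$\calO$ and $\calO(-1)[-1]$, and $H^1(\calO(-2))$ has $t$-degree $-1$. For
$k=0,1,2$ one finds free $R$-modules of ranks $1,2,1$ in $t$-degree zero. These
are the ranks of $\HH^k(R)$ and of $\HH^k(B_1)$.
\end{remark}

\section{Properties of the functor}
\label{sec:properties}

\subsection{Morphisms between graphs}
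\begin{proof}[Proof of Theorem~\ref{thm:cat}]
Part (1) follows from proposition~\ref{prop:generators}, and part (2) is
proposition~\ref{prop:purity}.

For part (3), let $\Kos_{\le k}\subset\Kos$ be the subcomplex formed by the
exterior powers of degree at most $k$. By \eqref{eq:koszul} and purity,
$\Hom^\bullet_{\st}(\calC,\calC'\ot(\Kos_{\le k}/\Kos_{\le k-1}))$ lies in
degree $k$. By the long exact sequences, the groups with coefficients in
$\Kos_{\le k-1}$ lie in degrees less than $k$, and those with coefficients in
$\Kos/\Kos_{\le k}$ lie in degrees greater than $k$. So both natural maps
\[
\bq^{-2k}\Hom^0_{\st}(\calC,\calC'\ot\Lambda^k\calB)\longleftarrow
\Hom^k_{\st}(\calC,\calC'\ot\Kos_{\le k})\longrightarrow
\Hom^k_{\st}(\calC,\calC'\ot\Kos)
\]
are isomorphisms. Proposition~\ref{prop:koszul} identifies the last group with
$\Ext^k_{R\ot R}(\bb(\calC),\bb(\calC'))$ and gives the statement about $k=0$.
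\end{proof}

Let $\MF_n^\flat\subset\MF_n^{\st}$ be the full subcategory of finite direct
sums of $q$-shifts of the objects $\Phi^\flat(\gamma)$. The case $k=0$ gives:

\begin{corollary}\label{cor:ff}
The functor $\bb$ is fully faithful on $\MF_n^\flat$. It identifies the Karoubi
envelope of $\MF_n^\flat$ with the category of Soergel bimodules.
\end{corollary}

\subsection{Proof of the comparison theorem}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose a word for $\beta$. By \eqref{eq:ses}, the objects $\calC_+^{(i)}$ and
$\calC_-^{(i)}$ are the totalizations of
\[
\bigl[\bq^2\one\to\underline{\calC_\bullet^{(i)}}\bigr]\qquad\text{and}\qquad
\bq^{-2}\bigl[\underline{\calC_\bullet^{(i)}}\to\one\bigr].
\]
Convolving these complexes along the word gives a bounded complex $C^\bullet$ in
$\MF_n^\flat$. Since convolution is defined on the level of dg categories,
$\Phi(\beta)$ is a totalization of $C^\bullet$. That is, it has a finite
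filtration with quotients $C^l[-l]$ whose connecting maps are the differentials
of $C^\bullet$. By proposition~\ref{prop:generators}, applying $\bb$ termwise to
$C^\bullet$ gives the Rouquier complex $\Phi_R(\beta)$.

The filtration gives a spectral sequence
\[
E_1^{l,j}=\Hom^j_{\st}(\one,C^l\ot\Lambda^k\calB)\ \Longrightarrow\
\HHH_{\geo}^{k,l+j}(\beta).
\]
By theorem~\ref{thm:cat}(2), only the row $j=0$ is non-zero. By the naturality
in theorem~\ref{thm:cat}(3), this row with its differential is the complex
$\bq^{2k}\HH^k(\Phi_R(\beta))$. This proves \eqref{eq:iso}.

The only choice made was that of the word, and it remains to check that the
isomorphism does not depend on it. By purity with $k=0$, the complexes of
morphisms between objects of $\MF_n^\flat$ have cohomology only in degree zero.
Truncating them shows that the dg category on these objects is quasi-equivalent
to the ordinary category $\MF_n^\flat$. Hence totalization is a fully faithful
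functor $\Pi$ from the bounded homotopy category $\mathrm{Ho}(\MF_n^\flat)$ to
$\MF_n^{\st}$. The argument above applies to every
$C^\bullet\in\mathrm{Ho}(\MF_n^\flat)$ and gives an isomorphism
\[
\Hom^j_{\st}\bigl(\one,\Pi(C^\bullet)\ot\Lambda^k\calB\bigr)\cong
\bq^{2k}H^j\bigl(\HH^k(\bb(C^\bullet))\bigr)
\]
that is natural in $C^\bullet$.

Take two words for $\beta$. By corollary~\ref{cor:ff} and the full faithfulness
of $\Pi$, homotopy equivalences between their Rouquier complexes correspond
bijectively to isomorphisms between their objects of $\MF_n^{\st}$. By
naturality, \eqref{eq:iso} intertwines corresponding maps. These maps are unique
up to a scalar, because Rouquier complexes are invertible. Rouquier's canonical
equivalences \cite{Ro04} fix the scalar on both sides.
\end{proof}

\end{document}
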